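# The fractional porous medium equation on manifolds with nonnegative Ricci curvature: optimal initial data, uniqueness and two-sided smoothing estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe all nonnegative distributional solutions of $\partial_tu+(-\Delta)^s(u^m)=0$, for $m>1$ and $0<s\le1$, on any complete noncompact manifold with $\operatorname{Ric}\ge0$. Every such solution has an initial trace, is determined by it, and is locally bounded. We give a necessary and sufficient condition for a Radon measure to be a trace. For $s<1$ this condition admits power growth $|x|^\gamma$ exactly when $\gamma<2s/m$, and the solution is then global. We also determine $\|u(t)\|_\infty$ for every solution, up to constants depending only on $n,s,m$. No nonparabolicity, noncollapsing or volume growth assumption is made.

## 1. Introduction

This paper concerns nonnegative solutions of the *Fractional Porous Medium Equation*
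$$
\partial_tu+(-\Delta)^s(u^m)=0\quad\text{in }(0,T)\times M,\qquad u(0)=\nu. \tag{1.1}
$$
Here $m>1$, $s\in(0,1]$, and $\nu$ is a nonnegative Radon measure. The manifold $M$ is complete, connected and noncompact, has no boundary, has dimension $n\ge1$, and satisfies $\operatorname{Ric}\ge0$. We ask for which $\nu$ a solution exists, whether it is unique, and how large it is.

For $M=\mathbb R^n$ and $s=1$, the theory of traces, existence and uniqueness is due to Aronson–Caffarelli [AC], Bénilan–Crandall–Pierre [BCP], Pierre [P] and Dahlberg–Kenig [DK]. For $s<1$, integrable data were treated in [PQRV] and finite measures in [V, GMP1]. Uniqueness of bounded distributional solutions was proved in [TEJ, GMP2]. Growing data have been handled for $m=1$ in [BSV] and for $m<1$ in [BV, BPQ]. For $m>1$ and $s<1$ we know of no characterization of the admissible data, and of no uniqueness theorem for all nonnegative distributional solutions, even in $\mathbb R^n$.

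On manifolds, the fractional equation has been studied through the Green function [BBGM]. For $s=1$ and $\operatorname{Ric}\ge0$, see [GMoP] and, for decay estimates in a wider framework, [AT, GS]. The closest work is that of von Criegern, Grillo and Monticelli [CGM]. They assume that $n>2s$ and that $M$ is $s$-nonparabolic, and construct weak dual solutions for data integrable against the Green function. Their solutions are unique among limits of monotone approximations. They prove local smoothing estimates, which become global under a noncollapsing assumption $\mathbf A_1$ and a uniform volume growth assumption $\mathbf A_2$.

We improve these results in three respects, using none of those four assumptions.

1. We identify the exact class of initial data (Theorem 3.2).
2. We prove uniqueness among all nonnegative distributional solutions (Theorem 3.1). These include all weak dual solutions (Corollary 3.5).
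3. We prove smoothing estimates with matching lower bounds (Theorems 3.3 and 3.4). For some volume growths the rate is strictly faster than the one in [CGM].

We do not treat sign-changing solutions or nonlinearities other than powers.

We work with $W=\int_0^tu^m$, which plays the role of the potential in [P] but needs no Green function. As in [CGM], the time monotonicity of Bénilan and Crandall [BC] is essential. Replacing the Green function by a resolvent is an idea of Bonforte and Endal [BE]. Subharmonicity of time-integrated differences was used for $m<1$ in [HP, BPQ]. The main new tools are an energy inequality valid for solutions that are merely in $L^m$ (Lemma 5.1), and a supersolution built by running the linear flow at a speed that depends on the local density of $\nu$ (Proposition 7.2).

Section 2 fixes the setting and Section 3 states the results. Section 4 contains a priori estimates and Section 5 the comparison principle. Solutions are constructed and shown to be unique in Section 6. Section 7 provides lower bounds and supersolutions, and Section 8 concludes the proofs. Linear facts are proved in the Appendix.

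## 2. Preliminaries and Assumptions

**Notation.** We write $L=(-\Delta)^s$, $\mu$ for the Riemannian measure, and $V(x,r)=\mu(B_r(x))$. We fix $o\in M$ and put $|x|=d(o,x)$ and $\langle x\rangle=1+|x|$. Functions are identified with measures through $\mu$. We set
$$
\alpha=\frac{2s}{m-1},\qquad \beta=m\alpha=2s+\alpha,\qquad a(t,r)=\Big(\frac{r^{2s}}t\Big)^{\frac1{m-1}},
$$
$$
\mathsf A_r\nu(x)=\frac{\nu(B_r(x))}{V(x,r)},\qquad w(x)=\frac1{V(o,\langle x\rangle)\langle x\rangle^{2s}}.
$$
Note that $\int\langle x\rangle^\gamma w\,d\mu<\infty$ for $\gamma<2s$. Unless otherwise stated, $c$, $C$ and the constants in $\asymp$ depend only on $n,s,m$.

### 2.1. Geometric Setting and Kernel Estimates

The manifold is stochastically complete, has infinite volume, and satisfies the Bishop–Gromov inequalities
$$
V(x,R)\le (R/r)^nV(x,r)\quad(r\le R),\qquad V(x,r)\le Cr^n. \tag{2.1}
$$
By [CC, Theorem 6.33], each ball $B_r(z)$ has a *cutoff* $\eta\in C_c^\infty(B_{2r}(z))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(z)$ and $r|\nabla\eta|+r^2|\Delta\eta|\le C$. Cutoffs of $B_R(o)$ are denoted by $\eta_R$. With $d=d(x,y)$, the heat kernel $k_\theta(x,y)$ satisfies [LY, D]
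$$
k_\theta\ge\frac{c\,e^{-Cd^2/\theta}}{V(y,\sqrt\theta)},\qquad k_\theta+\sqrt\theta\,|\nabla_xk_\theta|+\theta|\Delta_xk_\theta|\le\frac{Ce^{-cd^2/\theta}}{V(y,\sqrt\theta)}. \tag{2.2}
$$

Let $P_\tau=e^{-\tau L}$, with kernel $p_\tau$, and let $J_\tau=(1+\tau L)^{-1}=\int_0^\infty e^{-\theta}P_{\tau\theta}\,d\theta$. For $\tau=r^{2s}$,
$$
p_\tau(x,y)\le\frac{C\tau}{V(x,r+d)(r+d)^{2s}},\quad\text{with }\asymp\text{ if }s<1\text{ or }d\le4r, \tag{2.3}
$$
$$
p_\tau+d\,|\nabla_xp_\tau|+d^2|\Delta_xp_\tau|\le\frac{C\tau}{V(y,d)\,d^{2s}}. \tag{2.4}
$$
For measures $\lambda\ge0$, and for bounded $g$ with bounded Laplacian,
$$
\|P_\tau\lambda\|_\infty\le C\|\mathsf A_r\lambda\|_\infty,\qquad J_\tau\lambda\ge c\,\mathsf A_{2r}\lambda(z)\ \text{ on }B_r(z), \tag{2.5}
$$
$$
\|Lg\|_\infty\le Cr^{-2s}\big(\|g\|_\infty+r^2\|\Delta g\|_\infty\big). \tag{2.6}
$$

### 2.2. Weighted Spaces

Put $\omega=w$ if $s<1$, and $\omega=\langle x\rangle^{-n-\beta-1}$ if $s=1$. Let $L^1_\omega=L^1(M,\omega\,d\mu)$, and let $\mathcal M_\omega$ consist of the signed measures with $\int\omega\,d|\lambda|<\infty$. For $\phi\in C_c^\infty(M)$ one has $L\phi=O(\omega)$, so $Lh$ is a distribution for every $h\in L^1_\omega$.

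The kernel bounds give $P_\tau\omega\le C(1+\tau)^N\omega$ for some $N$, together with the following facts.

- $P_\tau$ is a strongly continuous semigroup on $L^1_\omega$, and maps $\mathcal M_\omega$ to locally bounded functions in $L^1_\omega$.
- $J_\tau$ and $\int_0^\tau P_\sigma\,d\sigma$ map $\mathcal M_\omega$ into $L^1_\omega$ and preserve local boundedness. They send bounded, compactly supported functions to functions that are $O(\omega)$.

**Lemma 2.1.** *Let $h\in L^1_\omega$ and $\lambda\in\mathcal M_\omega$.*

1. *$Lh\le\lambda$ if and only if $h-P_\tau h\le\int_0^\tau P_\sigma\lambda\,d\sigma$ for all $\tau>0$. In that case $h\le J_\tau(h+\tau\lambda)$ and $LP_\tau h\le P_\tau\lambda$.*
2. *(Kato's inequality.) If $Lh\le\lambda$ and $\lambda\in L^1_\omega$, then $Lh_+\le\mathbf 1_{\{h>0\}}\lambda$.*
3. *$L\int_0^\tau P_\sigma\lambda\,d\sigma=\lambda-P_\tau\lambda$ and $\tau LJ_\tau\lambda=\lambda-J_\tau\lambda$.*
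4. *If $Lh\le h/\tau+b$ for a constant $b\ge0$, then $h\le eP_\tau h+2b\tau$.*

We call $X\ge0$ *moderate* if $X\in L^1_w$ when $s<1$, and if $\sup_{R\ge1}R^{-\beta}\mathsf A_RX(o)<\infty$ when $s=1$. Moderate functions belong to $L^1_\omega$.

### 2.3. Solutions and Initial Data

**Definition 2.2.** A *solution* on $(0,T)$ is a measurable $u\ge0$ that satisfies $\partial_tu+L(u^m)=0$ in distributions, with $u^m\in L^1_{\rm loc}((0,T);L^1_w)$ if $s<1$, and $u^m\in L^1_{\rm loc}((0,T)\times M)$ if $s=1$. It has *datum* $\nu$ if this integrability holds up to $t=0$ and
$$
u(t)=\nu-LW_u(t)\quad\text{for a.e. }t,\qquad\text{where } W_u(t):=\int_0^tu^m\,dt'. \tag{2.7}
$$

The integrability required is just what gives a meaning to the equation. Indeed, if $s<1$ and $\phi\ge0$ is a nonzero test function, then $-L\phi$ is comparable to $w$ near infinity. For any solution $u$ and a.e. $t_0$, the function $u(t_0+\cdot)$ is a solution with datum $u(t_0)$.

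We use the following known result, valid for generators of symmetric Markov semigroups; see [CP, BC] and [CGM, Proposition 8.1]. For $0\le v_0\in L^1\cap L^\infty$, the implicit Euler scheme converges to a *mild solution* $0\le v\in C([0,\infty);L^1)$. It depends monotonically on $v_0$, it satisfies $\|v(t)\|_p\le\|v_0\|_p$ for $1\le p\le\infty$, and $t^{1/(m-1)}v(t,x)$ is nondecreasing in $t$. Summing the scheme and passing to the limit shows that $v$ is a solution with datum $v_0$.

The size of a datum is measured by its *critical radius*
$$
\rho_t(x)=\sup\{r>0:\ \mathsf A_r\nu(x)>a(t,r)\},\qquad\sup\emptyset:=0.
$$
It is lower semicontinuous in $x$ and nondecreasing in $t$. For $s=1$ we also set $\ell(\nu)=\limsup_{R\to\infty}R^{-\alpha}\mathsf A_R\nu(o)$.

## 3. Statements of the Main Results

**Theorem 3.1 (Initial Traces and Uniqueness).** *Every solution $u$ on $(0,T)$ has a datum $\nu$, and it is the only solution on $(0,T)$ with that datum. After modification on a null set, $u$ is locally bounded, belongs to $C((0,T);L^1_{\rm loc})$, and converges vaguely to $\nu$ as $t\downarrow0$. Moreover, $t^{1/(m-1)}u$ is nondecreasing in $t$, and ordered data give ordered solutions.*

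**Theorem 3.2 (Optimal Class of Initial Data).** *Let $\nu\ge0$ be a Radon measure.*

*(a) If $0<s<1$, a solution with datum $\nu$ exists on some interval $(0,T)$ if and only if*
$$
\int_M\frac{\rho_1(x)^{\frac{2sm}{m-1}}}{V(o,1+|x|)\,(1+|x|)^{2s}}\,d\mu(x)<\infty. \tag{3.1}
$$
*In that case the solution exists on $(0,\infty)$.*

*(b) If $s=1$, a solution with datum $\nu$ exists on some interval if and only if $\ell(\nu)<\infty$. The maximal existence time is $\asymp\ell(\nu)^{1-m}$, and is infinite if $\ell(\nu)=0$.*

**Theorem 3.3 (Two-Sided Smoothing Estimates).** *Let $u$ be a solution on $(0,T)$ with datum $\nu$, and let $0<t<T$. Then*
$$
u(t,x)^{m-1}\ge c\,\rho_{ct}(x)^{2s}/t\quad\text{for a.e. }x, \tag{3.2}
$$
*and, with both sides possibly infinite,*
$$
\|u(t)\|_{L^\infty(M)}\asymp\inf_{r>0}\Big\{\sup_{x\in M}\frac{\nu(B_r(x))}{V(x,r)}+\Big(\frac{r^{2s}}t\Big)^{\frac1{m-1}}\Big\}. \tag{3.3}
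$$

**Theorem 3.4 (Pointwise Estimates for Finite Measures).** *Let $0<\nu(M)<\infty$, and let $r(t,x)$ be the unique solution of $r^{2s}V(x,r)^{m-1}=t\,\nu(M)^{m-1}$. The solution with datum $\nu$ is global, and for every $t>0$*
$$
u(t,x)\le\frac{C\,\nu(M)}{V(x,r(t,x))}\quad\text{for a.e. }x. \tag{3.4}
$$
*There is $c_0=c_0(n,s,m)\in(0,1)$ with the following property. If $r=r(t,z)$ and $\nu(B_{c_0r}(z))\ge\nu(M)/2$, then $u(t)\asymp\nu(M)/V(z,r)$ a.e. in $B_{c_0r}(z)$.*

Suppose now that $M$ is $s$-nonparabolic, that is, $G=\int_0^\infty p_\sigma\,d\sigma$ is finite off the diagonal. Following [CGM], put
$$
\|f\|_G=\sup_{z\in M}\Big(\int_{B_1(z)}|f|\,d\mu+\int_{M\setminus B_1(z)}|f|\,G(z,\cdot)\,d\mu\Big).
$$

**Corollary 3.5 (Green-Weighted Data).** *In the setting of [CGM], every weak dual solution is a solution in the sense of Definition 2.2. Hence weak dual solutions are unique. If $\|u_0\|_G<\infty$, then, without $\mathbf A_1$ or $\mathbf A_2$,*
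$$
\|u(t)\|_\infty\le C\begin{cases}t^{-\frac n{n(m-1)+2s}}\|u_0\|_G^{\frac{2s}{n(m-1)+2s}},&t\le\|u_0\|_G^{1-m},\\[2pt] t^{-1/m}\|u_0\|_G^{1/m},&t\ge\|u_0\|_G^{1-m}.\end{cases}
$$

### 3.1. Optimality

*Growing data.* Let $s<1$ and $\nu=\langle x\rangle^\gamma\mu$ with $0\le\gamma<\alpha$. Then $\mathsf A_r\nu(x)$ is comparable to $(\langle x\rangle+r)^\gamma$, so $\rho_1$ is comparable to $\langle x\rangle^{\gamma/\alpha}$. Thus a solution exists exactly when $\gamma<2s/m$. By contrast, the Green-weighted class contains no positive constant.

*The masses $\nu(B_R(o))$ do not decide existence when $s<1$.* In $\mathbb R^n$, take $\nu=\sum_j2^{j(n+\gamma)}\delta_{x_j}$ with $|x_j|=2^j$. These masses are comparable to those of $\langle x\rangle^\gamma dx$ for large $R$. However, $\rho_1\ge r_j$ on $B_{r_j}(x_j)$, where $r_j=c\,2^{j(n+\gamma)/(n+\alpha)}$. Hence (3.1) fails for $\gamma\ge2s\alpha/(n+\beta)$, and this number is smaller than $2s/m$.

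*Decay rates.* By the last part of Theorem 3.4, the bound (3.4) is attained near $o$, for all large $t$, by every nonzero solution of finite mass. For example, suppose that $V(o,R)$ is comparable to $R^{2s}(\log R)^\delta$ for large $R$, with $\delta>1$. The exact local rate is then $t^{-1/m}(\log t)^{-\delta/m}$, whereas the refined estimate of [CGM, Theorem 3.3] gives $t^{-1/m}(\log t)^{-(\delta-1)/m}$.

*Noncollapsing.* By (3.3), $u(t)$ is bounded if and only if $\mathsf A_1\nu$ is bounded. So a global $L^1$–$L^\infty$ estimate holds if and only if $\inf_xV(x,1)>0$.

## 4. A Priori Estimates

The first estimate is of Aronson–Caffarelli type and needs no regularity.

**Lemma 4.1.** *Let $u$ be a solution on $(0,T_0)$ with datum $\nu$. Let $T<T_0$ and $h=\int_0^T(1-t/T)^{m/(m-1)}u^m\,dt$. For every $r>0$, with $\tau=r^{2s}$,*
$$
\tau J_\tau\nu+\tfrac12J_\tau h\le h+C\tau\,a(T,r)\quad\text{a.e.} \tag{4.1}
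$$
*Consequently $\nu\in\mathcal M_\omega$, and $W_u(t)$ is moderate for $t<T_0$. If $s=1$, then $\ell(\nu)\le CT^{-1/(m-1)}$.*

*Proof.* Let $b(t)=(1-t/T)^{m/(m-1)}$. Integrating (2.7) against $-b'$ gives $\nu=f+Lh$, where $f=-\int_0^Tb'u\,dt$. Since $-b'=\frac m{(m-1)T}b^{1/m}$, Young's inequality yields $f\le h/(2\tau)+Ca(T,r)$.

Take $0\le\phi\in C_c^\infty$ and put $g=J_\tau\phi$. This function vanishes at infinity, and it is smooth because $\Delta^kg=J_\tau\Delta^k\phi\in L^2$ for all $k$. Let $\Phi$ be smooth and convex, vanishing near $0$, with $0\le\Phi'\le1$. Then $\Phi(g)\in C_c^\infty$, and by convexity
$$
\tau L\Phi(g)\le\tau\Phi'(g)Lg=\Phi'(g)(\phi-g)\le\phi-\Phi(g).
$$
Test $\nu=f+Lh$ with $\tau\Phi(g)$, and use $h\ge0$ and $\int\Phi(g)\le\int\phi$. This gives
$$
\tau\int\Phi(g)\,d\nu+\frac12\int h\,\Phi(g)\le\int\big(h+C\tau a(T,r)\big)\phi.
$$
Letting $\Phi$ increase to the identity proves (4.1).

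If $s<1$, then $J_1\nu\ge c\int w\,d\nu$ on $B_1(o)$ by (2.3), so $\nu\in\mathcal M_\omega$. If $s=1$, average (4.1) over $B_1(o)$ and use (2.5). For $R\ge1$ we get
$$
R^2\mathsf A_R\nu(o)+\mathsf A_Rh(o)\le C\mathsf A_1h(o)+CT^{-1/(m-1)}R^\beta.
$$
The remaining claims follow, since $b(t)W_u(t)\le h$ for $t<T$. ∎

Set $\kappa=(n+2s)/(n+\beta)<1$ if $s<1$, and $\kappa=1$ if $s=1$.

**Lemma 4.2.** *Let $0\le X\in L^1_\omega$ satisfy $LX\le bX^{1/m}$ for a constant $b>0$. Then, for every $\tau>0$,*
$$
X\le eP_\tau X+2(b\tau)^{m/(m-1)}\quad\text{a.e.} \tag{4.2}
$$
*If $X\le X_0$ with $X_0$ moderate, then $X\le C_1\langle x\rangle^{\kappa\beta}$ a.e., with $C_1$ depending on $b$ and $X_0$ but not on $X$.*

*Proof.* Since $bX^{1/m}\le X/\tau+(b^m\tau)^{1/(m-1)}$, Lemma 2.1(4) gives (4.2).

Let $R=\langle x\rangle$ and $r=R^\kappa$, and choose a rational $\tau\in[r^{2s},2r^{2s}]$. If $s<1$, distinguish the cases $d\le R$ and $d>R$ in (2.3) and use (2.1). This gives
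$$
p_\tau(x,y)\le C(R/r)^nR^{2s}w(y)=Cr^\beta w(y).
$$
If $s=1$, the Gaussian bound and a dyadic decomposition give $P_\tau X_0(x)\le C_{X_0}R^\beta$. In both cases the right side of (4.2) is at most $C_1r^\beta$. ∎

## 5. Comparison with Supersolutions

Let $0\le\nu\in\mathcal M_\omega$. A *supersolution* for $\nu$ on $[0,T]$ is a function $\psi(t)=\psi_0+\int_0^tq^m$, with $\psi_0,q\ge0$ and $\psi(T)\in L^1_\omega$, such that
$$
L\psi(t)\ge\nu-q(t)\quad\text{for a.e. }t.
$$
We call $\psi$ *regular* if $q^m$ is $C^1$ in $t$ and $q^m+|\partial_tq^m|\le Q^m$ for some locally bounded $Q=Q(x)$ with $Q^m\in L^1_\omega$.

By Lemma 4.1, if $u$ has datum $\nu$, then $W_u$ is a supersolution for $\nu$ on compact subintervals of its existence interval. Lemma 2.1 and Jensen's inequality give the following further rules.

- **(S1)** If $\psi$ is a supersolution for $\nu$, then $P_\varepsilon\psi$ is one for $P_\varepsilon\nu$.
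- **(S2)** If $\psi$ is a supersolution for $P_\varepsilon\nu$, then $\psi+\int_0^\varepsilon P_\sigma\nu\,d\sigma$ is one for $\nu$.
- **(S3)** Let $\vartheta_\delta$ be a smooth probability density supported in $(\delta,2\delta)$. If $\psi$ is a supersolution for $\nu$ on $[0,T]$, then so is $\psi^\delta(t)=\int\vartheta_\delta(\theta)\psi(t+\theta)\,d\theta$, on $[0,T-2\delta]$.
- **(S4)** If $\|P_\tau\nu\|_\infty\le A$, then $\psi(t)=\int_0^{\tau+A^{m-1}t}P_\sigma\nu\,d\sigma$ is a supersolution for $\nu$ for all times.

To check (S4), put $f=P_{\tau+A^{m-1}t}\nu\le A$. Then $L\psi=\nu-f$ and $\partial_t\psi=A^{m-1}f\ge f^m$.

In the next two results, $u$ is a solution on $(0,T_0)$ with datum $\nu$, and $T<T_0$.

**Lemma 5.1.** *Let $\mathcal K$ be compact. Suppose that $q$ is $C^1$ in $t$, and that $q$, $1/q$ and $\partial_tq$ are bounded on $[0,T]\times\mathcal K$. Let $Y\ge0$ be bounded, supported in $[0,T]\times\mathcal K$ and absolutely continuous in $t$. With $\chi=\mathbf 1_{\{Y>0\}}$, assume that*
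$$
Y(0)=0,\qquad\partial_tY=\chi(u^m-q^m),\qquad LY(t)\le\chi(q-u)\ \text{ for a.e. }t.
$$
*Then $Y=0$.*

*Proof.* Put $S_\varepsilon=\varepsilon^{-1}\int_\varepsilon^{2\varepsilon}P_\sigma\,d\sigma$ and $D_\varepsilon=\varepsilon^{-1}(P_\varepsilon-P_{2\varepsilon})$. By Lemma 2.1(1),
$$
D_\varepsilon Y\le S_\varepsilon\big(\chi(q-u)\big). \tag{5.1}
$$
The operator $D_\varepsilon$ is nonnegative on $L^2$. Multiplying (5.1) by $Y$ therefore gives $\int\chi(q-u)S_\varepsilon Y\ge0$. Since $S_\varepsilon Y\to Y$ boundedly and in $L^1$,
$$
\int uY(t)\le\int qY(t)\quad\text{for a.e. }t. \tag{5.2}
$$

By (2.7), $u_\varepsilon:=S_\varepsilon u=S_\varepsilon\nu-D_\varepsilon W_u$. This function is bounded on $[0,T]\times\mathcal K$ and absolutely continuous in $t$, with $\partial_tu_\varepsilon=-D_\varepsilon(u^m)$. The product rule, the symmetry of the kernels and (5.1) give
$$
\int u_\varepsilon Y(t)\ge\int_0^t\!\!\int\chi\,\big[u_\varepsilon u^m+u\,S_\varepsilon(u^m)-u_\varepsilon q^m-q\,S_\varepsilon(u^m)\big].
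$$
As $\varepsilon\to0$, we have $u_\varepsilon\to u$ and $S_\varepsilon(u^m)\to u^m$ in $L^1((0,T)\times\mathcal K)$. Fatou's lemma applies to the first two terms, and the last two converge because $q$ is bounded. Thus, for a.e. $t$,
$$
\int uY(t)\ge\int_0^t\!\!\int\chi\,\big[2u^{m+1}-uq^m-qu^m\big]. \tag{5.3}
$$
The product rule also gives
$$
\int qY(t)=\int_0^t\!\!\int\big[Y\partial_tq+\chi\,q(u^m-q^m)\big].
$$
Multiply this identity by $1+\frac1m$, subtract (5.3), and use (5.2). We obtain
$$
\frac1m\int qY(t)\le\Big(1+\frac1m\Big)\int_0^t\!\!\int Y\partial_tq+\int_0^t\!\!\int\chi\,q^{m+1}F(u/q),
$$
where $F(z)=(2+\frac1m)z^m-2z^{m+1}+z-1-\frac1m$. Now $F(1)=0$, and
$$
F'(z)=(2m+1)z^{m-1}(1-z)+(1-z^m)
$$
has the sign of $1-z$. Hence $F\le0$ on $[0,\infty)$. Since $\partial_tq/q$ is bounded on $[0,T]\times\mathcal K$, Gronwall's lemma gives $\int qY=0$. ∎

We now remove the assumption of compact support.

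**Proposition 5.2.** *Let $\psi$ be a regular supersolution for $\nu$ on $[0,T]$, and let $\Lambda,\tau>0$. Put $Z=W_u-\psi$ and $H=\sup_{0\le t\le T}e^{-\Lambda t}Z(t)_+$. Let $E$ be a bounded Borel set, possibly empty, such that*
$$
m\,(Q^m+\Lambda Z_+)^{1-1/m}\le\Lambda\tau\quad\text{on }[0,T]\times E. \tag{5.4}
$$
*Then $H\le J_\tau(H\mathbf 1_{E^c})$.*

*Proof.* For a.e. $t$ we have $LZ(t)\le q-u\le Q$. By continuity, $LZ(t)\le Q$ for every $t$. Lemma 2.1(1) then gives
$$
Z(t)\le P_1W_u(T)+\int_0^1P_\sigma Q\,d\sigma,\qquad H\le J_\tau(H+\tau Q).
$$
In particular $H$ is locally bounded. Also $H\le W_u(T)\in L^1_\omega$. For $k\in\mathbb N$ define
$$
h=J_\tau\big(H\mathbf 1_{E^c}+\tau Q\mathbf 1_{B_k(o)^c}\big)+1/k.
$$
Then $h$ is locally bounded and $\tau Lh\ge H\mathbf 1_{E^c}-h$. Moreover,
$$
H-h\le J_\tau\big(H\mathbf 1_E+\tau Q\mathbf 1_{B_k(o)}\big)-1/k,
$$
and the right side is negative outside a compact set.

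Let $Y=(Z-e^{\Lambda t}h)_+$ and $\tilde q=(q^m+\Lambda e^{\Lambda t}h)^{1/m}$. Then $Y$ is bounded and compactly supported, $Y(0)=0$, and $\partial_tY=\mathbf 1_{\{Y>0\}}(u^m-\tilde q^m)$.

On $\{Y>0\}$ we have $h<H$, so $Lh\ge-\mathbf 1_Eh/\tau$ there. On the same set, $\tilde q^m\le Q^m+\Lambda Z_+$. Hence, at points of $\{Y>0\}$ with $x\in E$, (5.4) gives
$$
\tilde q-q\ge\frac{\Lambda e^{\Lambda t}h}{m\tilde q^{m-1}}\ge\frac{e^{\Lambda t}h}\tau.
$$
Kato's inequality now yields
$$
LY\le\mathbf 1_{\{Y>0\}}\big(q-u-e^{\Lambda t}Lh\big)\le\mathbf 1_{\{Y>0\}}(\tilde q-u).
$$
Lemma 5.1 applies with $\tilde q$, because $h\ge1/k$. Thus $Y=0$, that is, $H\le h$. Let $k\to\infty$. ∎

**Corollary 5.3.** *If $v$ is a mild solution and $\psi$ is a supersolution for $v_0$, then $W_v\le\psi$.*

*Proof.* By (S1)–(S3), the functions $(P_\varepsilon\psi)^\delta+\int_0^\varepsilon P_\sigma v_0\,d\sigma$ are supersolutions for $v_0$. They are regular, with $Q^m=C_\delta P_\varepsilon\psi(T)$, and they converge to $\psi(t)$ in $L^1_\omega$ as $\varepsilon,\delta\to0$. So we may assume that $\psi$ is regular.

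Proposition 5.2 with $E=\emptyset$ gives $H\le J_\tau H$ for every $\tau$. Here $H\le W_v(T)\in L^1\cap L^\infty$. By (2.3) and $\mu(M)=\infty$, we have $J_\tau H\to0$ pointwise as $\tau\to\infty$. Hence $H=0$. ∎

## 6. From Mild Solutions to Solutions with Measure Data via Approximation

**Proposition 6.1.** *Suppose that $0\le\nu\in\mathcal M_\omega$ has a supersolution on $[0,T]$. Then there is a solution $u=\mathcal S\nu$ on $(0,T)$ with datum $\nu$, with the following properties.*

1. *$W_u\le\psi$ for every supersolution $\psi$ for $\nu$.*
2. *$t^{1/(m-1)}u$ is nondecreasing in $t$, and $\|u(t)\|_1\le\nu(M)$.*
3. *$\mathcal S$ is order preserving, and $\mathcal S(\nu|_{B_k(o)})\uparrow\mathcal S\nu$.*

*Proof.* First let $\nu$ have compact support. Then $P_\varepsilon\nu\in L^1\cap L^\infty$. For $\varepsilon=1/i$, let $v_\varepsilon$ be the mild solution with this datum, and write $W_\varepsilon=W_{v_\varepsilon}$.

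If $\varepsilon'<\varepsilon$, then $W_\varepsilon+\int_{\varepsilon'}^\varepsilon P_\sigma\nu\,d\sigma$ is a supersolution for $P_{\varepsilon'}\nu$. By Corollary 5.3, $W_\varepsilon+\int_0^\varepsilon P_\sigma\nu\,d\sigma$ decreases as $\varepsilon\downarrow0$. Hence $W_\varepsilon(t)$ converges, a.e. and in $L^1$, to some $W(t)$.

For any supersolution $\psi$ for $\nu$, (S1) and Corollary 5.3 give $W_\varepsilon\le P_\varepsilon\psi$. Therefore $W\le\psi$. In particular, by (S4),
$$
\int W(t)\le\big(\tau+\|P_\tau\nu\|_\infty^{m-1}\,t\big)\,\nu(M)\quad\text{for all }\tau>0, \tag{6.1}
$$
so that $W(0+)=0$.

Time monotonicity says that $W_\varepsilon(\cdot,x)$ is a convex function of $-t^{-1/(m-1)}$. The same holds for the limit, and derivatives of convergent convex functions converge almost everywhere. Thus $W=\int_0^tu^m$, where $v_\varepsilon\to u$ a.e. and $t^{1/(m-1)}u$ is nondecreasing. Monotonicity also gives the domination
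$$
t\,v_\varepsilon(t)^m\le CW_\varepsilon(2t)\le C\Big(W_1(2t)+\int_0^1P_\sigma\nu\,d\sigma\Big).
$$
We may therefore pass to the limit in (2.7). The mass bound and order preservation also pass to the limit.

For general $\nu$, the solutions with data $\nu|_{B_k(o)}$ increase with $k$. Their time integrals lie below every supersolution for $\nu$. We conclude by monotone convergence. ∎

For $u=\mathcal S\nu$ we choose the version that is right-continuous in $t$. By monotonicity, (2.7) then holds for every $t$, both for $u(t)$ and for $u(t-)$. Hence $u\in C((0,T);L^1_{\rm loc})$. For $t<t'$, monotonicity gives
$$
(t'-t)(t/t')^{\frac m{m-1}}\,u(t)^m\le W_u(t'). \tag{6.2}
$$
It also gives $L\big(W_u(t')-W_u(t)\big)=u(t)-u(t')\le\frac{t'-t}{(m-1)t}u(t)$. Dividing by $t'-t$ and letting $t'\downarrow t$, we get
$$
L\big(u(t)^m\big)\le\frac{u(t)}{(m-1)t}. \tag{6.3}
$$
By Lemmas 4.1 and 4.2, $u$ is locally bounded.

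**Proposition 6.2.** *If $u$ is a solution on $(0,T_0)$ with datum $\nu$, then $u=\mathcal S\nu$.*

*Proof.* Since $W_u$ is a supersolution, $v=\mathcal S\nu$ is defined on $(0,T_0)$ and $W_v\le W_u$. We prove the opposite inequality.

Fix $T<T_1<T_0$ and $\delta<(T_1-T)/2$, and let $\psi=(W_v)^\delta$ on $[0,T]$. By time monotonicity, $\psi$ is regular with $Q=C_\delta v(T_1)$. By (6.2) and (6.3), $Q^m$ is moderate and $L(Q^m)\le C_\delta'Q$.

Use the notation of Proposition 5.2. By Kato's inequality, $X=Q^m+Z(t)_+$ satisfies $LX\le(C_\delta'+1)X^{1/m}$. It is also bounded by the moderate function $Q^m+W_u(T)$. Lemma 4.2 gives
$$
Q^m+Z(t)_+\le C_1\langle x\rangle^{\kappa\beta},\qquad0\le t\le T.
$$
In the rest of the proof, $C_1,C_2,\dots$ are independent of $\Lambda\ge1$.

Since $\beta(1-1/m)=2s$, condition (5.4) holds with
$$
E=B_R(o),\qquad\tau=C_2\Lambda^{-1/m}R^{2s\kappa},\qquad R=4,8,16,\dots
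$$
Given $x$, choose $R$ with $R/4\le\langle x\rangle\le R/2$. Then $H(x)\le J_\tau(H\mathbf 1_{E^c})(x)$ for a.e. such $x$, and $d(x,y)\asymp\langle y\rangle$ for $y\notin E$.

If $s<1$, (2.4) gives
$$
H(x)\le C_3\Lambda^{-1/m}\langle x\rangle^{2s\kappa}\int Hw.
$$
Integrate against $w$. Because $\kappa<1$, we obtain $\int Hw\le C_4\Lambda^{-1/m}\int Hw$.

If $s=1$, let $N=\operatorname{ess\,sup}H/\langle x\rangle^\beta\le C_1$. By (2.2), $\int p_\sigma(x,y)d(x,y)^\beta\,d\mu(y)\le C\sigma^{\beta/2}$. Hence $H(x)\le CN\tau^{\beta/2}$, and so $N\le C_4\Lambda^{-\beta/(2m)}N$.

In both cases $H=0$ for large $\Lambda$. Thus $W_u\le(W_v)^\delta$, and we let $\delta\to0$. ∎

## 7. Lower Bounds and Supersolutions for Large Data

**Proposition 7.1.** *There is $K_0=K_0(n,s,m)\ge1$ with the following property. Let $u$ be a solution on $(0,T)$ with datum $\nu$, and let $t<T$. If $\mathsf A_r\nu(z)\ge K_0a(t,r)$, then $u(t)\ge c\,a(t,r)$ a.e. in $B_r(z)$.*

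*Proof.* Write $a=a(t,r)$ and $\tau=r^{2s}$. By Proposition 6.2 and order preservation, we may assume that $\nu$ is concentrated on $B_r(z)$ and that $\nu(M)=K_0aV(z,r)$.

For $\theta\in(0,1)$, (2.3) and (2.1) give $\|P_{\theta^{2s}\tau}\nu\|_\infty\le C\theta^{-n}K_0a$. By (6.1),
$$
\int W_u(\varepsilon t)\le\tau\,\nu(M)\big(\theta^{2s}+C\varepsilon(\theta^{-n}K_0)^{m-1}\big).
$$
Test (2.7) with a cutoff $\eta$ of $B_r(z)$, for which $\|L\eta\|_\infty\le C/\tau$ by (2.6). Choosing $\theta$ small, and then $\varepsilon=\varepsilon(K_0)\le1/2$ small, we get
$$
\int_{B_{2r}(z)}u(\varepsilon t)\ge\nu(M)/2.
$$
Apply (4.1) to $u(\varepsilon t+\cdot)$ with $T=(1-\varepsilon)t$, and use (2.5). Almost everywhere in $B_r(z)$,
$$
\int_{\varepsilon t}^tu^m\ge(cK_0-C)\,\tau a,
$$
with $c,C$ independent of $K_0$ and $\varepsilon$. Fix $K_0$ so that $cK_0-C\ge1$. By time monotonicity, the left side is at most $\varepsilon^{-m/(m-1)}t\,u(t)^m$. Since $\tau a=ta^m$, the claim follows. ∎

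**Proposition 7.2.** *(a) Let $s<1$ and $I:=\int\rho_{t_1}^\beta w\,d\mu<\infty$ for some $t_1>0$. Then $\nu$ has a supersolution $\psi$ on every interval $[0,T]$, and $\|\psi(T)\|_{L^1_\omega}$ is bounded in terms of $I,t_1,T$ and $(M,o)$. Every finite measure also has a supersolution on every $[0,T]$.*

*(b) Let $s=1$ and $\mathsf A_R\nu(o)\le AR^\alpha$ for all $R\ge1$. Then $\nu$ has a supersolution $\psi$ on $[0,T]$, where $T=cA^{1-m}$, and $\|\psi(T)\|_{L^1_\omega}$ is bounded in terms of $A$ and $(M,o)$.*

*Proof.* **Step 1: decomposition of the datum.** We partition $M$ into Borel sets $E_j$, $j\ge0$. Writing $\nu_j=\nu|_{E_j}$ and $\lambda=\sum_j2^{2sj}\nu_j$, we require
$$
\|\mathsf A_{2^j}\nu_j\|_\infty\le CA\,2^{j\alpha},\qquad2^j\le K\langle y\rangle\ \text{ on }E_j,\qquad\int\omega\,d\lambda<\infty. \tag{7.1}
$$
In case (b), take $E_j=\{2^j\le\langle y\rangle<2^{j+1}\}$ and $K=1$. Then (7.1) follows from (2.1). The same choice works for a finite measure and any $s$, with $A=\nu(M)/V(o,1)$.

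In case (a), put $A=t_1^{-1/(m-1)}$, $\rho=\rho_{t_1}$ and $\rho'=\rho_{t'}$, where $t'=3^{-n(m-1)}4^{-s}t_1$. If $d(x,y)<r'$, then $\mathsf A_{2r'}\nu(x)\ge3^{-n}\mathsf A_{r'}\nu(y)$. Therefore
$$
\rho'(y)>r\quad\Longrightarrow\quad\rho>r\ \text{ on }B_r(y). \tag{7.2}
$$
If $r\ge\langle y\rangle$, this ball contains $B_1(o)$. It follows that
$$
\rho'(y)\le\langle y\rangle+\Big(I\Big/\int_{B_1(o)}w\Big)^{1/\beta}.
$$

Take $E_0=\{\rho'\le1\}$ and $E_j=\{2^{j-1}<\rho'\le2^j\}$ for $j\ge1$. The second condition in (7.1) then holds, with $K$ depending on $I$. If $B_{2^j}(x)$ contains a point $y\in E_j$, it is contained in $B_{2^{j+1}}(y)$, and $2^{j+1}>\rho'(y)$. This gives the first condition.

For $y\in E_j$ we have $w\ge c_Kw(y)$ on $B_{2^{j-1}}(y)$. By Fubini's theorem,
$$
\int w\,d\nu_j\le C_K\int w\,\mathsf A_{2^{j-1}}\nu_j\,d\mu.
$$
The average on the right is at most $CA2^{j\alpha}$. For $j\ge1$, (7.2) shows that it vanishes outside $\{\rho>2^{j-1}\}$. Hence
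$$
\int w\,d\lambda\le C_KA\Big(1+\sum_{j\ge1}2^{j\beta}\int_{\{\rho>2^{j-1}\}}w\Big)\le C_KA(1+I).
$$

**Step 2: the main term.** For $2^k\le\langle y\rangle<2^{k+1}$, put $\zeta_y=\eta_{2^{k+2}}-\eta_{2^{k-3}}$, omitting the second term if $k\le2$. Then $\zeta_y=1$ on $B_{\langle y\rangle/8}(y)$, and $\langle x\rangle\asymp\langle y\rangle$ on $\operatorname{supp}\zeta_y$. Moreover, $\langle y\rangle|\nabla\zeta_y|+\langle y\rangle^2|\Delta\zeta_y|\le C$.

With $C_*$ to be chosen, set $\sigma_j(t)=2^{2sj}(1+C_*A^{m-1}t)$ and
$$
\psi^1(t,x)=\sum_j\int\zeta_y(x)\int_0^{\sigma_j(t)}p_\theta(x,y)\,d\theta\,d\nu_j(y),
$$
$$
f_j(t,x)=\int\zeta_y(x)\,p_{\sigma_j(t)}(x,y)\,d\nu_j(y),\qquad f=\sum_jf_j.
$$
Let $D=(1+K)^{2s}(1+C_*A^{m-1}T)^2$. Since $\omega\asymp\omega(y)$ on $\operatorname{supp}\zeta_y$, we have $\int\psi^1(T)\,\omega\le CD\int\omega\,d\lambda$.

By (2.5) and (7.1), $f_j\le CA2^{j\alpha}$. Consequently,
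$$
f^m\le m\sum_jf_j\Big(\sum_{i\le j}f_i\Big)^{m-1}\le CA^{m-1}\sum_j2^{2sj}f_j.
$$
On the other hand, $\partial_t\psi^1=C_*A^{m-1}\sum_j2^{2sj}f_j$. We fix $C_*=C_*(n,s,m)$ so that $\partial_t\psi^1\ge(2f)^m$.

To estimate $L\psi^1$, fix $y$ and $\sigma$. Put $R=\langle y\rangle$, $\Gamma=\int_0^\sigma p_\theta(\cdot,y)\,d\theta$ and $g=(1-\zeta_y)\Gamma$. By (2.4),
$$
\|g\|_\infty+R^2\|\Delta g\|_\infty\le C\sigma^2w(y),\qquad(1-\zeta_y)\,p_\sigma(\cdot,y)\le C\sigma w(y).
$$
Since $L\Gamma=\delta_y-p_\sigma(\cdot,y)$, (2.6) yields
$$
L(\zeta_y\Gamma)=\delta_y-\zeta_y\,p_\sigma(\cdot,y)-e_y,\qquad|e_y|\le C\sigma(1+\sigma R^{-2s})\,w(y).
$$
If $s=1$, locality shows that $e_y$ vanishes outside $\operatorname{supp}\zeta_y$. Integrating in $y$, we obtain $L\psi^1\ge\nu-f-\mathcal E$ on $[0,T]$, where
$$
\mathcal E=CD\int w\,d\lambda\quad\text{if }s<1,\qquad\mathcal E(x)=CDA\langle x\rangle^\alpha\quad\text{if }s=1.
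$$

**Step 3: absorbing the error.** Suppose that $B\in L^1_\omega$ is nonnegative and $B^{1/m}\ge2(\mathcal E-tLB)$ for $0\le t\le T$. Then $\psi=\psi^1+tB$ is a supersolution, because
$$
(\partial_t\psi)^{1/m}\ge\max\{2f,B^{1/m}\}\ge f+\mathcal E-tLB.
$$
If $s<1$, take the constant $B=(2\mathcal E)^m$.

If $s=1$, take $B=(C'A)^m(1+|x|^2)^{\beta/2}$. The Laplacian comparison theorem gives $\Delta B\le C(C'A)^m\langle x\rangle^\alpha$ in distributions. For $T\le A^{1-m}$ we have $D\le C$. So it suffices to choose $C'$ large, and then $T=cA^{1-m}$ with $c$ small. ∎

## 8. Proof of the Main Results

**Proof of Theorem 3.3.** If $\mathsf A_r\nu(x)>K_0a(t,r)$, the same inequality holds for a rational radius close to $r$ and for all centers near $x$. Applying Proposition 7.1 to a countable family of balls therefore gives (3.2).

Suppose that $U=\|u(t)\|_\infty<\infty$. Let $c$ be the constant of Proposition 7.1, and take any $r$ with $c\,a(t,r)>U$. That proposition forces $\mathsf A_r\nu<K_0a(t,r)$ everywhere. Hence the infimum in (3.3) is at most $CU$.

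Conversely, suppose that $\|\mathsf A_r\nu\|_\infty<\infty$. Put $\tau=r^{2s}$ and $A=\|P_\tau\nu\|_\infty\le C\|\mathsf A_r\nu\|_\infty$. By (S4) and Propositions 6.1 and 6.2, $u$ extends to all times and
$$
P_\tau W_u(2t)\le A(\tau+2A^{m-1}t).
$$
Apply (4.2) to $u(t)^m$, as (6.3) permits, and use (6.2). With $a=a(t,r)$,
$$
u(t)^m\le Ct^{-1}P_\tau W_u(2t)+Ca^m\le C(Aa^{m-1}+A^m+a^m)\le C(A+a)^m.\qquad∎
$$

**Proof of Theorem 3.2.** (a) If a solution exists on $(0,T)$, then (3.2) and (6.2) give $\int\rho_{ct}^\beta w<\infty$ for all $t<T$. If $\int\rho_{t_1}^\beta w<\infty$ for one value of $t_1$, then Propositions 7.2 and 6.1 give a global solution. The first implication then shows that the integral is finite for every $t_1$, and in particular for $t_1=1$.

(b) The upper bound on the existence time is in Lemma 4.1. For the lower bound, let $A>\ell(\nu)$. Then $\mathsf A_R\nu(o)\le AR^\alpha$ for all $R$ beyond some $R_0$. Multiplying the metric by $R_0^{-2}$ reduces us to $R_0=1$, with $A$ replaced by $AR_0^\alpha$ and $t$ by $t/R_0^2$. Propositions 7.2(b) and 6.1 then give a solution on $(0,cA^{1-m})$ in the original variables. Let $A\downarrow\ell(\nu)$. ∎

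**Proof of Theorem 3.1.** By Section 6, it only remains to show that an arbitrary solution $u$ has a datum. For a.e. $t_0$, the function $u(t_0+\cdot)$ has datum $u(t_0)$. So $u$ has the stated regularity for positive times.

Fix $t_*\in(0,T)$ and put $t_1=ct_*/2$. For $t_0<t_*/2$, let $\rho^{t_0}$ be the critical radius $\rho_{t_1}$ of the measure $u(t_0)$. By (3.2),
$$
(\rho^{t_0})^{2s}\le Ct_*\,u(t_*)^{m-1}\quad\text{a.e.}
$$
If $s<1$, this bounds $\int(\rho^{t_0})^\beta w$ uniformly in $t_0$. If $s=1$, it bounds $\rho^{t_0}(o)$, by lower semicontinuity and the local boundedness of $u(t_*)$. In the latter case $\mathsf A_Ru(t_0)(o)\le AR^\alpha$ for all $R\ge1$, with $A$ independent of $t_0$.

In either case, Propositions 7.2 and 6.1(1) bound $\int_{t_0}^{t_0+T'}\!\int u^m\omega$ uniformly in $t_0$, for some fixed $T'>0$. Thus $u^m$ is integrable up to $t=0$ with values in $L^1_\omega$. Now let $t_0\to0$ in
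$$
u(t_0)=u(t)+L\int_{t_0}^tu^m.
$$
The limit of $u(t_0)$ is a nonnegative distribution, hence a Radon measure $\nu$, and (2.7) holds. ∎

**Proof of Theorem 3.4.** Global existence follows from Proposition 7.2(a) if $s<1$, and from $\ell(\nu)=0$ if $s=1$.

Fix $t$. Write $r(x)=r(t,x)$ and $\bar a(x)=a(t,r(x))=\nu(M)/V(x,r(x))$. Inclusion of balls gives $r(y)\le r(x)+d(x,y)$, and (2.1) gives $\inf r>0$.

Let $v$ be the solution with datum $\nu|_{B_k(o)}$. By (3.3), $N=\operatorname{ess\,sup}v(t)/\bar a$ is finite, and
$$
v(t,y)^{m-1}\le N^{m-1}\big(r(x)+d(x,y)\big)^{2s}/t.
$$
Choose a rational $\tau\in[r(x)^{2s},2r(x)^{2s}]$. By (2.3) and $\|v(t)\|_1\le\nu(M)$,
$$
P_\tau\big(v(t)^m\big)(x)\le CN^{m-1}\,\frac\tau t\,\frac{\nu(M)}{V(x,r(x))}\le CN^{m-1}\bar a(x)^m.
$$
Then (4.2) and (6.3) give $N^m\le C(N^{m-1}+1)$, so $N\le C$. Letting $k\to\infty$ proves (3.4).

Under the hypothesis of the last statement,
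$$
\mathsf A_{c_0r}\nu(z)\ge\tfrac12\bar a(z)=\tfrac12c_0^{-\alpha}\,a(t,c_0r).
$$
For small $c_0$, Proposition 7.1 gives the lower bound. The upper bound follows from (3.4), since $r(x)\le2r$ on $B_{c_0r}(z)$. ∎

**Proof of Corollary 3.5.** Write $Gf=\int_0^\infty P_\sigma f\,d\sigma$. By its definition and [CGM, Lemma 2.8], a weak dual solution satisfies $Gu\in C([0,\infty);L^1_{\rm loc})$ and
$$
Gu(t)+W_u(t)=Gu_0.
$$
If $f\ge0$ and $Gf\in L^1_{\rm loc}$, then $Gf=P_\tau Gf+\int_0^\tau P_\sigma f\,d\sigma$ for every $\tau$. The lower bounds in (2.3) show that $f,Gf\in L^1_\omega$, and Lemma 2.1(1) gives $LGf=f$. Hence $W_u(t)\in L^1_\omega$ and (2.7) holds. Uniqueness follows from Theorem 3.1.

Given $x$ and $r\ge1$, pick $z$ with $d(x,z)=r+1$. The ball $B_r(x)$ does not meet $B_1(z)$, and (2.3) gives $G(z,\cdot)\ge cr^{2s}/V(x,r)$ on it. Therefore $\mathsf A_ru_0\le Cr^{-2s}\|u_0\|_G$ for $r\ge1$. By (2.1), $\mathsf A_ru_0\le Cr^{-n}\|u_0\|_G$ for $r\le1$. Insert these bounds in (3.3) and optimize in $r$. ∎

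## Appendix A. Proofs of Some Technical Results

**Proof of (2.3)–(2.6).** For $s=1$, (2.3) and (2.4) follow from (2.2) and (2.1). For $s<1$ we have $p_\tau=\int_0^\infty k_\theta\,\pi_\tau(\theta)\,d\theta$. The density $\pi_\tau$ of the stable subordinator satisfies [BSS]
$$
\pi_\tau(\theta)\le C\tau\theta^{-1-s}e^{-\tau\theta^{-s}}\quad(\theta>0),\qquad\pi_\tau(\theta)\ge c\,\tau\theta^{-1-s}\quad(\theta\ge\tau^{1/s}).
$$
Inserting (2.2) and using (2.1) gives the upper bounds. Restricting the integral to $(r+d)^2\le\theta\le2(r+d)^2$ gives the lower bound.

For $R\ge r$, Fubini's theorem and (2.1) give $\lambda(B_R(x))\le C\|\mathsf A_r\lambda\|_\infty V(x,R)$. Summing (2.3) over dyadic annuli proves the first part of (2.5). The second part follows from the lower bound in (2.3).

Finally, (2.6) is trivial for $s=1$. For $s<1$ we use
$$
Lg=\frac s{\Gamma(1-s)}\int_0^\infty\big(g-e^{\theta\Delta}g\big)\frac{d\theta}{\theta^{1+s}},\qquad|g-e^{\theta\Delta}g|\le\int_0^\theta e^{\theta'\Delta}|\Delta g|\,d\theta', \tag{A.1}
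$$
and split the first integral at $\theta=r^2$. ∎

**Proof of Lemma 2.1.** Let $\mathcal T$ be the class of smooth functions $\Phi$ with $|\Phi|+|\nabla\Phi|+|\Delta\Phi|=O(\omega)$. We claim that, for $\Phi\in\mathcal T$, the functions $L(\eta_R\Phi)$ are $O(\omega)$ uniformly in $R\ge1$ and converge pointwise to $L\Phi$.

This is clear if $s=1$. If $s<1$, then (2.2) gives $w\asymp\int_1^\infty k_\theta(o,\cdot)\,\theta^{-1-s}d\theta$. By the semigroup property,
$$
e^{\theta\Delta}w\le Cw\quad(\theta\le1),\qquad\int_1^\infty e^{\theta\Delta}w\,\theta^{-1-s}\,d\theta\le Cw.
$$
The claim now follows from (A.1) and dominated convergence. Consequently, $Lh\le\lambda$ may be tested with any nonnegative $\Phi\in\mathcal T$.

Let $0\le\phi\in C_c^\infty$. We have $\Delta P_\sigma\phi=P_\sigma\Delta\phi$. Also $|\nabla P_\sigma\phi|\le P_\sigma|\nabla\phi|$, by the gradient estimate under $\operatorname{Ric}\ge0$ [B] and subordination. Hence the functions
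$$
\int_0^\tau P_\sigma\phi\,d\sigma,\qquad J_\tau\phi,\qquad P_\tau\phi,\qquad\int_0^\tau e^{\sigma/\tau}P_\sigma\phi\,d\sigma
$$
belong to $\mathcal T$. Testing with the first three gives the direct implications in (1). The last one, $\Phi$, satisfies $(L-1/\tau)\Phi=\phi-eP_\tau\phi$, and testing with it gives (4).

The converse in (1) follows on dividing by $\tau$ and letting $\tau\to0$. Indeed, $(\phi-P_\tau\phi)/\tau\to L\phi$ pointwise, dominated by a multiple of $\omega$. The same limit in
$$
h_+-P_\tau h_+\le\mathbf 1_{\{h>0\}}(h-P_\tau h)\le\mathbf 1_{\{h>0\}}\int_0^\tau P_\sigma\lambda\,d\sigma
$$
gives (2). Finally, (3) follows by duality from the same identities for $\phi$. ∎

## References

[AC] D. G. Aronson, L. A. Caffarelli, *The initial trace of a solution of the porous medium equation*, Trans. AMS 280 (1983).

[AT] D. Andreucci, A. F. Tedeev, *Optimal decay rate for degenerate parabolic equations on noncompact manifolds*, Methods Appl. Anal. 22 (2015).

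[B] D. Bakry, *Étude des transformations de Riesz dans les variétés riemanniennes à courbure de Ricci minorée*, Sém. Probab. XXI (1987).

[BBGM] E. Berchio, M. Bonforte, G. Grillo, M. Muratori, *The fractional porous medium equation on noncompact Riemannian manifolds*, Math. Ann. 389 (2024).

[BC] P. Bénilan, M. G. Crandall, *Regularizing effects of homogeneous evolution equations*, in Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981.

[BCP] P. Bénilan, M. G. Crandall, M. Pierre, *Solutions of the porous medium equation in $\mathbb R^N$ under optimal conditions on initial values*, Indiana Univ. Math. J. 33 (1984).

[BE] M. Bonforte, J. Endal, *Nonlocal nonlinear diffusion equations. Smoothing effects, Green functions, and functional inequalities*, arXiv:2205.06850.

[BPQ] M.-E.-M. Boudaoud, A. de Pablo, F. Quirós, *Fractional very fast diffusion equations in Lebesgue spaces: uniqueness and smoothing effects*, arXiv:2609.12703.

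[BSS] K. Bogdan, A. Stós, P. Sztonyk, *Harnack inequality for stable processes on $d$-sets*, Studia Math. 158 (2003).

[BSV] M. Bonforte, Y. Sire, J. L. Vázquez, *Optimal existence and uniqueness theory for the fractional heat equation*, Nonlinear Anal. 153 (2017).

[BV] M. Bonforte, J. L. Vázquez, *Quantitative local and global a priori estimates for fractional nonlinear diffusion equations*, Adv. Math. 250 (2014).

[CC] J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CGM] D.-E. von Criegern, G. Grillo, D. D. Monticelli, *Fractional porous medium equation on manifolds with nonnegative Ricci curvature: existence of solutions and smoothing effects via potential methods*, arXiv:2609.12954.

[CP] M. G. Crandall, M. Pierre, *Regularizing effects for $u_t+A\varphi(u)=0$ in $L^1$*, J. Funct. Anal. 45 (1982).

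[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge Univ. Press, 1989.

[DK] B. E. J. Dahlberg, C. E. Kenig, *Non-negative solutions of the porous medium equation*, Comm. PDE 9 (1984); *Weak solutions of the porous medium equation*, Trans. AMS 336 (1993).

[GMoP] G. Grillo, D. D. Monticelli, F. Punzo, *The porous medium equation on noncompact manifolds with nonnegative Ricci curvature: a Green function approach*, arXiv:2402.18706.

[GMP1] G. Grillo, M. Muratori, F. Punzo, *Fractional porous media equations: existence and uniqueness of weak solutions with measure data*, arXiv:1312.6076.

[GMP2] G. Grillo, M. Muratori, F. Punzo, *Uniqueness of very weak solutions for a fractional filtration equation*, arXiv:1905.07717.

[GS] A. Grigor'yan, P. Sürig, *Upper bounds for solutions of Leibenson's equation on Riemannian manifolds*, J. Funct. Anal. 288 (2025).

[HP] M. A. Herrero, M. Pierre, *The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$*, Trans. AMS 291 (1985).

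[LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[P] M. Pierre, *Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure*, Nonlinear Anal. 6 (1982).

[PQRV] A. de Pablo, F. Quirós, A. Rodríguez, J. L. Vázquez, *A general fractional porous medium equation*, Comm. Pure Appl. Math. 65 (2012).

[TEJ] F. del Teso, J. Endal, E. R. Jakobsen, *Uniqueness and properties of distributional solutions of nonlocal equations of porous medium type*, Adv. Math. 305 (2017).

[V] J. L. Vázquez, *Barenblatt solutions and asymptotic behaviour for a nonlinear fractional heat equation of porous medium type*, J. Eur. Math. Soc. 16 (2014).
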